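\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q^2}}

\title{\bf THE Q-MONOPOLE AND ITS CHERN NUMBERS\\ FROM A COMMUTATOR IDENTITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Hajac--Majid description of the Dirac
$q$-monopole by projector matrices, of their Chern--Connes pairing, and of the
non-cleftness of the quantum Hopf fibration. The Chern trace of the quantum
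sphere is extended by zero to $A(SL_q(2))$, and the value of this extension on
commutators is found by a check on the four generators. The resulting identity
yields the trace property, the left and right Chern numbers for all winding
numbers, and non-cleftness, each in a line or two.
\end{abstract}

\section*{Introduction}

This note aims to simplify the proof of the main result of Hajac and
Majid~\cite{HM99} on the quantum Hopf fibration
$B=A(S^2_q)\subseteq A=A(SL_q(2))$. That result has three parts. First, the
line bundle $P_n$ of winding number $n$ has explicit left and right projector
matrices $e_n$ and $f_n$, and the $q$-monopole induces on it the Grassmannian
connection of $e_n$. Second, the trace $\tau^1$ of~\cite{MNW91} pairs with
$e_{-1}$ and $f_{-1}$ to give $-1$ and $1$. Third, the fibration is not cleft.
We prove all three parts, the second one for every $n$.

The simplification comes from working on the total space rather than on the
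base. We extend $\tau^1$ by zero to a linear functional $\tau$ on $A$. It is no
longer a trace, but its defect is the winding number:
\[
\tau(uv-vu)=n\,\eps(uv),\qquad u\in P_n,\ v\in P_{-n}.
\]
This identity is stable under products in $u$, so it needs checking only on
generators. For $n=0$ it is the trace property of $\tau^1$. Applied to the
factors of a projector it gives the Chern number. Applied to an element and
its inverse it excludes a cleaving map.

In~\cite{HM99} the projectors are derived from a general theory of strong
connections, the trace property is taken from~\cite{MNW91}, and non-cleftness
is deduced from $K$-theory or, alternatively, by finding all units of $A$. The
pairing for arbitrary $n$ is due to Hajac~\cite{H00}, who used the
noncommutative index theorem and limits in $q$. Proofs through fibre products
of $C^*$-algebras appear in~\cite{W09,HW14}. The simplest proof known to us,
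and the closest to ours, is Brzezi\'nski's~\cite{B16}, which covers a class of
generalized Weyl algebras. It verifies the trace property on the base, derives
a recursion for the matrix traces of a sequence of idempotents, and evaluates
them by induction, one sign of $n$ at a time. Here the trace property needs no
separate proof, the two signs are treated together, and the matrix trace of a
projector is never computed.

Several ideas are borrowed. The argument of Section~2 is the standard dual
basis argument for strongly graded algebras (see~\cite[Section~2.2]{B16}), and
the factorization of $e_n$ is already noted in~\cite[Remark~3.3]{HM99}. The
commutator identity is an algebraic counterpart of the Helton--Howe trace
formula~\cite{HH73} and of Connes' computation of the coboundary of a
regularized trace on the quantum disc and on $SU_q(2)$~\cite{C04}. The
telescoping that ends its proof also occurs in~\cite{B16}. Our contribution is
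the direct proof of the identity on $A$ and its use in place of the arguments
listed above.

Section~1 fixes the definitions. In Section~2 we obtain the projectors and the
covariant derivative from the coproducts of $\alpha^m$ and $\delta^m$.
Section~3 contains the commutator identity, the pairing and non-cleftness. For
completeness, the Appendix confirms that the fibration is Hopf--Galois and that
the $q$-monopole is a connection form. The general results
of~\cite[Section~2]{HM99} and the description of all units of $A$ are neither
used nor reproved.

Throughout, $k$ is a field and $q\in k$ is non-zero and not a root of unity.
Unlike~\cite{HM99}, we allow any characteristic, and read integers as elements
of $k$ where necessary. We write $\Delta a=a_{(1)}\ot a_{(2)}$ and
$[u,v]=uv-vu$. For background on $A(SL_q(2))$ see~\cite{KS97,BG02}.

\section{Preliminaries}

Our conventions are those of~\cite{HM99}. The algebra $A$ has generators
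$\alpha,\beta,\gamma,\delta$ and, with $\zeta:=-q^{-1}\beta\gamma$, relations
\begin{equation}\label{rel}
\begin{gathered}
\beta\alpha=q\alpha\beta,\quad \gamma\alpha=q\alpha\gamma,\quad
\delta\beta=q\beta\delta,\quad \delta\gamma=q\gamma\delta,\quad
\beta\gamma=\gamma\beta,\\
\alpha\delta=1-\zeta,\qquad \delta\alpha=1-q^2\zeta .
\end{gathered}
\end{equation}
It is a Hopf algebra with the matrix coproduct, so that
$\Delta\alpha=\alpha\ot\alpha+\beta\ot\gamma$ and
$\Delta\delta=\gamma\ot\beta+\delta\ot\delta$, and with counit and antipode
\[
\eps\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
S\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}\delta&-q\beta\\-q^{-1}\gamma&\alpha\end{pmatrix}.
\]
Beyond this we use only two textbook facts~\cite{KS97,BG02}.
\begin{itemize}
\item \emph{The PBW basis.} The monomials $\alpha^r\beta^j\gamma^l$ $(r>0)$
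and $\beta^j\gamma^l\delta^r$ $(r\ge0)$, with $j,l\ge0$, form a linear basis
of $A$.
\item \emph{The $q$-binomial theorem.} If $VU=q^2UV$, then
$(U+V)^m=\sum_{l=0}^m\qb{m}{l}U^lV^{m-l}$, where
$\qb{m}{l}=\qb{m}{m-l}$ are the Gaussian coefficients.
\end{itemize}

\begin{definition}
Grade $A=\bigoplus_{n\in\mathbb Z}P_n$ by giving $\alpha,\gamma$ degree $-1$
and $\beta,\delta$ degree $1$. The Hopf algebra $H=k[z,z^{-1}]$, with $z$
grouplike, coacts on $A$ by the algebra map $\Delta_Rp=p\ot z^{-n}$,
$p\in P_n$. The algebra $B=P_0$ is the \emph{quantum sphere}, the extension
$B\subseteq A$ is the \emph{quantum Hopf fibration}, and the $B$-bimodule
$P_n$ is the \emph{line bundle of winding number $n$}. The extension is
\emph{cleft} if there is a unital convolution invertible linear map
$\Phi:H\to A$ with $\Delta_R\circ\Phi=(\Phi\ot\id)\circ\Delta$.
\end{definition}

Let $\Omega^1B\subseteq\Omega^1A$ be the universal calculi, that is, the
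kernels of the multiplication maps, with $da=1\ot a-a\ot1$.

\begin{definition}[\cite{BM93,HM99}]\label{monopole}
Put $i(z^m)=\alpha^m$ and $i(z^{-m})=\delta^m$ for $m\ge0$. The
\emph{$q$-monopole} is the form $\omega(h)=S(i(h)_{(1)})\,d\,i(h)_{(2)}$,
$h\in H$. The horizontal part of $dp$ is
\[
Dp=dp-p\,\omega(z^{-n}),\qquad p\in P_n,
\]
and $\omega$ is \emph{strong} if $D(A)\subseteq(\Omega^1B)A$. The
\emph{covariant derivative} on $P_n$ is $\nabla_n=\mu^{-1}\circ D$, where
$\mu:\Omega^1B\ot_BP_n\to(\Omega^1B)P_n$ is the multiplication map.
\end{definition}

That $\nabla_n$ is well defined is part of Proposition~\ref{grass}.

\section{Projector matrices of the $q$-monopole}

One lemma serves for left and right modules alike.

\begin{lem}\label{dual}
Let $x$ be a column of $N$ elements of $P_n$ and $y$ a row of $N$ elements of
$P_{-n}$, with $yx=1$. Then $e=xy\in M_N(B)$ is an idempotent,
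$P_n\cong B^Ne$ as left $B$-modules, and $P_{-n}\cong eB^N$ as right
$B$-modules.
\end{lem}

\begin{proof}
The entries of $e$ have degree $0$. From $yx=1$ we get $ex=x$, $ye=y$ and
$e^2=e$. The map $P_n\to B^Ne$, $p\mapsto py$, has the inverse
$\xi\mapsto\xi x$. The map $P_{-n}\to eB^N$, $p\mapsto xp$, has the inverse
$\xi\mapsto y\xi$.
\end{proof}

Fix $m\ge0$, and for $0\le l\le m$ put
\[
a_l=\alpha^{m-l}\gamma^l\in P_{-m},\qquad
b_l=\beta^l\delta^{m-l}\in P_m,\qquad
c_l^{\pm}=\qb{m}{l}(-q)^{\pm l}.
\]
The $q$-binomial theorem gives
$\Delta(\alpha^m)=\sum_l\qb{m}{l}\alpha^{m-l}\beta^l\ot a_l$ and
$\Delta(\delta^m)=\sum_l\qb{m}{l}\gamma^l\delta^{m-l}\ot b_l$. Hence
\begin{equation}\label{cop}
(S\ot\id)\Delta(\alpha^m)=\sum_lc_l^+b_l\ot a_l,\qquad
(S\ot\id)\Delta(\delta^m)=\sum_lc_l^-a_l\ot b_l,
\end{equation}
and the antipode axiom turns these formulas into
\begin{equation}\label{one}
\sum_lc_l^+b_la_l=1,\qquad \sum_lc_l^-a_lb_l=1 .
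\end{equation}

\begin{prop}[{\cite[Propositions 3.2 and 3.5]{HM99}}]\label{proj}
For $m\ge0$ and $0\le j,l\le m$ let
\[
(e_{-m})_{jl}=a_j\,c_l^+b_l,\quad (e_m)_{jl}=b_j\,c_l^-a_l,\quad
(f_{-m})_{jl}=c_j^-b_j\,a_l,\quad (f_m)_{jl}=c_j^+a_j\,b_l .
\]
For every $n\in\mathbb Z$, the matrices $e_n$ and $f_n$ are idempotents in
$M_{|n|+1}(B)$. Moreover, $P_n\cong B^{|n|+1}e_n$ as left $B$-modules and
$P_n\cong f_nB^{|n|+1}$ as right $B$-modules.
\end{prop}

\begin{proof}
Each of the four matrices is written as a product $xy$ of a column and a row,
and $yx=1$ by~\eqref{one}. The column has entries in $P_n$ for $e_n$, and in
$P_{-n}$ for $f_n$. Apply Lemma~\ref{dual}.
\end{proof}

\begin{prop}[{\cite[Section 3]{HM99}}]\label{grass}
The $q$-monopole is strong and $\nabla_n$ is well defined. If $e_n=xy$ is the
above factorization, then
\[
\nabla_np=\sum_ld(py_l)\ot_Bx_l,\qquad p\in P_n .
\]
Thus $\nabla_n$ is the Grassmannian connection of the splitting
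$p\mapsto\sum_lpy_l\ot x_l$ of the multiplication $B\ot P_n\to P_n$. On rows
$\xi=py\in B^{|n|+1}e_n$ it reads $\xi\mapsto(d\xi)e_n$.
\end{prop}

\begin{proof}
By~\eqref{cop}, $\omega(z^{-n})=\sum_ly_l\,dx_l$. The Leibniz rule applied to
$p=\sum_l(py_l)x_l$ gives
\[
Dp=dp-\sum_lpy_l\,dx_l=\sum_ld(py_l)\,x_l .
\]
This lies in $(\Omega^1B)P_n$ because $py_l\in B$. The map $\mu$ is onto, and
$\eta\mapsto\sum_l\eta y_l\ot_Bx_l$ is its inverse, since it sends $\lambda p$
to $\lambda\ot_Bp$ for $\lambda\in\Omega^1B$. The formula for $\nabla_n$
follows. Replacing $x_l$ by its row $x_ly$ turns it into
$(d\xi)xy=(d\xi)e_n$.
\end{proof}

\section{Chern--Connes pairing for every winding number}

Give $\alpha,\delta,\beta,\gamma$ the bidegrees $(-1,0)$, $(1,0)$, $(0,1)$,
$(0,-1)$, respectively. The relations~\eqref{rel} are bihomogeneous, so
$A=\bigoplus A_{r,t}$ and $P_n=\bigoplus_{r+t=n}A_{r,t}$. By the PBW basis,
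the powers $\zeta^j$, $j\ge0$, form a basis of $A_{0,0}$, and
\begin{equation}\label{pieces}
A_{1,0}=\delta\,k[\zeta],\qquad A_{-1,0}=k[\zeta]\,\alpha,\qquad
A_{0,t}\subseteq k[\beta,\gamma].
\end{equation}
Define a linear map $\tau:A\to k$ by
\[
\tau(1)=0,\qquad \tau(\zeta^j)=\frac1{1-q^{2j}}\quad(j>0),\qquad
\tau(A_{r,t})=0\quad\text{for }(r,t)\ne(0,0).
\]
The sphere $B$ is spanned by the elements $(\alpha\beta)^m\zeta^j$ and
$(\gamma\delta)^m\zeta^j$, and $\tau$ kills those with $m>0$. So $\tau|_B$ is
the functional $\tau^1$ of~\cite[Section~4]{HM99}. We do not assume that it is
a trace.

\begin{lem}\label{key}
If $u\in P_n$ and $v\in P_{-n}$, then $\tau([u,v])=n\,\eps(uv)$.
\end{lem}

\begin{proof}
Suppose that the claim holds for $u\in P_n$ and for $u'\in P_{n'}$, each with
all admissible $v$. For $v\in P_{-n-n'}$ we have
\[
[uu',v]=[u,u'v]+[u',vu].
\]
Since $\eps$ is a character, $\tau$ maps the right-hand side to
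$(n+n')\,\eps(uu'v)$, so the claim holds for $uu'$. It is trivial for $u=1$.
We may therefore take $u$ to be a generator and $v$ to be bihomogeneous.

Now $uv$ and $vu$ lie in the same space $A_{r,-r}$. If $r\ne0$, then $\tau$
vanishes on this space, and so does $\eps$, because each monomial in it
contains $\beta$ or $\gamma$. Hence we may assume that $u$ and $v$ have
opposite bidegrees, and use~\eqref{pieces}.

If $u$ is $\beta$ or $\gamma$, then $v\in k[\beta,\gamma]$ commutes with $u$,
and $\eps(u)=0$. Both sides are zero.

The remaining cases are $(u,v)=(\alpha,\delta\zeta^j)$ with $n=-1$ and
$(u,v)=(\delta,\zeta^j\alpha)$ with $n=1$. Using~\eqref{rel} and
$\zeta\alpha=q^2\alpha\zeta$, we find
\[
[\delta,\zeta^j\alpha]=-[\alpha,\delta\zeta^j]
=(1-q^{2j+2})\,\zeta^{j+1}-(1-q^{2j})\,\zeta^j .
\]
The value of $\tau$ on the last expression is $1-1=0$ for $j>0$, and $1$ for
$j=0$. This equals $\eps(\zeta^j)=\eps(uv)$, as required in both cases.
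\end{proof}

\begin{prop}\label{chern}
The functional $\tau^1$ is a trace on $B$, and for all $n\in\mathbb Z$
\[
\tau^1(\Tr e_n)=n,\qquad \tau^1(\Tr f_n)=-n .
\]
In particular, $\tau^1(\Tr e_{-1})=-1$ and $\tau^1(\Tr f_{-1})=1$, which is
\cite[Proposition~4.1]{HM99}.
\end{prop}

\begin{proof}
The trace property is Lemma~\ref{key} for $n=0$. For any $x,y$ as in
Lemma~\ref{dual}, we have $\Tr(xy)=1+\sum_l[x_l,y_l]$, whence
\[
\tau(\Tr(xy))=n\sum_l\eps(x_ly_l)=n\,\eps(yx)=n .
\]
The column of $e_n$ has degree $n$, and that of $f_n$ has degree $-n$.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.2]{HM99}}]
The quantum Hopf fibration is not cleft.
\end{corollary}

\begin{proof}
Let $\Phi$ be a cleaving map. Then $u=\Phi(z^{-1})$ lies in $P_1$ by
colinearity, and is invertible because $z^{-1}$ is grouplike. Its inverse lies
in $P_{-1}$, as $\Delta_R$ is an algebra map. Lemma~\ref{key} now gives
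$0=\tau([u,u^{-1}])=\eps(1)=1$, a contradiction.
\end{proof}

\begin{remark}
The value of a trace on an idempotent matrix depends only on its class in
$K_0(B)$, and $\tau^1(1)=0$. In characteristic zero, Proposition~\ref{chern}
thus also shows that the $P_n$ are pairwise non-isomorphic, and not stably
free for $n\ne0$, both as left and as right modules.
\end{remark}

\section*{Appendix}

The proofs above do not use the following two known facts, which justify the
terminology. Both follow at once from the factorizations $e_n=xy$ with $yx=1$.

The extension $B\subseteq A$ is Hopf--Galois. Indeed, the canonical map
$A\ot_BA\to A\ot H$ sends $a\ot_Bp$ to $ap\ot z^{-n}$ for $p\in P_n$. Since
$py_l\in B$, its inverse is $a\ot z^{-n}\mapsto\sum_lay_l\ot_Bx_l$.

The $q$-monopole is a connection form in the sense of~\cite{BM93}. Indeed,
$\omega(z^{-n})=\sum_ly_l\ot x_l-1\ot1$ vanishes for $n=0$. It has total degree
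zero, which is the covariance condition, because the adjoint coaction of $H$
is trivial. Finally, the map $a\ot p\mapsto(a\ot1)\Delta_Rp$ sends it to
$1\ot(z^{-n}-1)$, which is the fundamental vector field condition.

\end{document}
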